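\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\partition}[1]{\ensuremath{\left\langle{#1}\right\rangle}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title{Alder-type races at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q_d^{(a)}(n)$ count the partitions of $n$ into parts that are at least $a$ and differ by at least $d$. Let $Q_d^{(a,-,-)}(n)$ count the partitions of $n$ into parts congruent to $\pm a \pmod{d+3}$ other than $a$ and $d+3-a$. We prove that
\[q_d^{(a)}(n)\geq Q_d^{(a,-,-)}(n)\]
for all $d,n\geq1$ and $1\leq a\leq d+2$, as conjectured by Duncan, Khunger, Swisher and Tamura. For $a<(d+3)/2$ we find every exception to the stronger inequality in which the part $a$ is allowed. This leads to the Kang--Park conjecture and its level $3$ analogue for all $d$. For $d\geq\max(14,4a-2)$ we find every exception when no part is excluded, which proves a conjecture of Cho, Kang and Kim for all $a\geq4$.
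\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Euler's partition theorem and the two Rogers--Ramanujan identities \cite{AnBook} are the cases $(d,a)=(1,1),(2,1),(2,2)$ of
\begin{equation}\label{ERR}
\sum_{k=0}^\infty\frac{q^{d\binom k2+ak}}{(q;q)_k}=\frac{1}{(q^a;q^{d+3})_\infty(q^{d+3-a};q^{d+3})_\infty},
\end{equation}
where $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$. For all positive $d$ and $a$, the left side generates the number $q_d^{(a)}(n)$ of partitions of $n$ into parts that are at least $a$ and differ by at least $d$. The integer $a$ is called the \emph{level}. The right side suggests comparing this number with $Q_d^{(a)}(n)$, the number of partitions of $n$ into parts $\equiv\pm a\pmod{d+3}$. (If $2a=d+3$, there is only one residue class, and it is used once.)

In 1956, Alder \cite{Al} asked whether an inequality survives at level $1$ when the identity does not. The case $d=3$ follows from Schur's partition theorem. Work of Andrews \cite{An} and Yee \cite{Y}, completed by Alfes, Jameson and Lemke Oliver \cite{AJL} with asymptotics and a large computation, gave the following answer.
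\begin{theorem}\label{AlderThm}
For all $d,n\geq1$ we have $q_d^{(1)}(n)\geq Q_d^{(1)}(n)$.
\end{theorem}

At higher levels this inequality can fail. Let $Q_d^{(a,-)}(n)$ count the partitions counted by $Q_d^{(a)}(n)$ that avoid the part $d+3-a$, and let $Q_d^{(a,-,-)}(n)$ count those that avoid both $a$ and $d+3-a$. Part (1) of the next conjecture was proposed in 2020 by Kang and Park \cite{KP}. Parts (2) and (3) are due to Duncan, Khunger, Swisher and Tamura \cite{DKST}.
\begin{conjecture}\label{Conj}
For all $d,n\geq1$,
\begin{enumerate}
\item $q_d^{(2)}(n)\geq Q_d^{(2,-)}(n)$;
\item $q_d^{(3)}(n)\geq Q_d^{(3,-)}(n)$;
\item $q_d^{(a)}(n)\geq Q_d^{(a,-,-)}(n)$ whenever $1\leq a\leq d+2$.
\end{enumerate}
\end{conjecture}

Part (1) was proved for $d\geq62$ in \cite{DKST}. Sturman and Swisher \cite{SS} then treated nearly all of the remaining $d$ by extending the methods of \cite{AJL}. Inagaki and Tamura \cite{IT} proved part (2) for $d\geq187$ and $d=1,2,91,92,93$, and part (3) for $\lceil d/a\rceil\geq2^{a+3}-1$. In 2023, Armstrong, Ducasse, Meyer and Swisher \cite{ADMS} obtained a range that is linear in $a$.
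\begin{theorem}\label{ADMSThm}
Suppose $\lceil d/a\rceil\geq105$. Then $q_d^{(a)}(n)\geq Q_d^{(a,-,-)}(n)$ for all $n\geq1$. Moreover, $q_d^{(a)}(n)\geq Q_d^{(a,-)}(n)$, except possibly when $a\mid d+3$ and $n=d+3+a$.
\end{theorem}
\noindent
Thus part (3) remained open for infinitely many pairs $(d,a)$. Our main result settles Conjecture \ref{Conj} completely.
\begin{theorem}\label{MainThm}
Let $d,n\geq1$.
\begin{enumerate}
\item[(i)] If $1\leq a\leq d+2$, then $q_d^{(a)}(n)\geq Q_d^{(a,-,-)}(n)$.
\item[(ii)] If $1\leq a<(d+3)/2$, then $q_d^{(a)}(n)<Q_d^{(a,-)}(n)$ if and only if either
\begin{itemize}
\item $a\geq4$, $a\mid d+3$ and $n=d+3+a$, or
\item $a\geq8$, $5a=2(d+3)$ and $n=4a$.
\end{itemize}
In both cases $q_d^{(a)}(n)=1$ and $Q_d^{(a,-)}(n)=2$.
\item[(iii)] If $a=2$ or $a=3$, then $q_d^{(a)}(n)\geq Q_d^{(a,-)}(n)$.
\end{enumerate}
\end{theorem}

For much larger $d$ no part needs to be excluded. Cho, Kang and Kim \cite{CKK} showed that $q_d^{(a)}(n)\geq Q_d^{(a)}(n)$, apart from at most three explicit values of $n$, when $a=2$ and $d=126$ or $d\geq253$, and when $a\geq3$ and $d\geq4095a$. They conjectured that $d\geq4a-2$ suffices for $a\geq4$. Theorem \ref{GenThm} below proves this conjecture, and it also covers $a\leq3$ for all $d\geq14$.

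Our injections rest on the idea of Berkovich and Grizzell \cite{BG}: divide a multiplicity with remainder, turn the quotient into larger parts, and collect whatever is left of the norm in parts of size $1$. In \cite{BG} the remainder is stored in the parity of another multiplicity. Here it usually need not be stored at all, because a congruence recovers it. The simplest of our maps, which involves no division, is a rescaled form of the comparison theorem of Andrews \cite{An}. Halving a multiplicity has also been used for Alder-type inequalities in \cite{ADMS} and \cite{CKK}. What we gain is that the targets of our maps do not depend on $d$ or $a$, so that finitely many comparisons handle all parameters.

Section \ref{sec:inj} describes the injections, and section \ref{sec:proof} contains the proof of Theorem \ref{MainThm}. In section \ref{sec:gen} we restore the excluded parts. Section \ref{sec:end} records what remains open.

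\section{The Injections}\label{sec:inj}

Throughout the paper,
\[M=d+3,\qquad N=\floor{2n/M}.\]
The \emph{norm} of a partition is the sum of its parts, and $\nu(s)$ is the multiplicity of the part $s$. We write $p(j)$ for the number of all partitions of $j$. Every counting function is $0$ at negative arguments.

Let $b=\min(a,M-a)$. If $b<M/2$, the positive integers $\equiv\pm a\pmod M$ are $s_0<s_1<s_2<\cdots$, where
\begin{equation}\label{si}
s_{2j}=jM+b,\qquad s_{2j+1}=(j+1)M-b,\qquad\text{so that}\quad s_i\geq iM/2.
\end{equation}
Define $U_1(N)=p(N)$ and
\begin{equation}\label{Udef}
\sum_{N\geq0}U_2(N)q^N=\frac{1-q^2}{(1-q^5)(q;q)_\infty},\qquad
\sum_{N\geq0}U_3(N)q^N=\frac{(1-q^2)(1-q^4)}{(1-q^{16})(q;q)_\infty}.
\end{equation}
Using a bar for a second colour, $U_2(N)$ counts partitions of $N$ into the parts $1,3,4,5,\dots$ and $\overline5$, and $U_3(N)$ counts partitions of $N$ into the parts $1,3,5,6,7,\dots$ and $\overline{16}$. Since $1$ is a part, each $U_j$ is nondecreasing.

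\begin{lemma}\label{InjLemma}
Let $n\geq1$.
\begin{enumerate}
\item If $a<M/2$, then $Q_d^{(a,-)}(n)\leq U_1(N)$.
\item If $M/4\leq a<M/2$ and $a\nmid M$, then $Q_d^{(a,-)}(n)\leq U_2(N)$.
\item If $1\leq a\leq M-1$, then $Q_d^{(a,-,-)}(n)\leq U_3(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $a\neq M/2$. We define the multiplicities $\nu'$ of the image, other than $\nu'(1)$, by the following rules:
\begin{align*}
(1)\quad&\nu'(i)=\nu(s_i)\quad(i\geq2);\\
(2)\quad&\nu'(i)=\nu(s_i)\quad(i\geq3),&&\nu'(\overline5)=\floor{\nu(s_2)/2};\\
(3)\quad&\nu'(i)=\nu(s_i)\quad(i=3\text{ or }i\geq5),&&\nu'(\overline{16})=\floor{\nu(s_4)/4}.
\end{align*}
We have \eqref{si}, as well as $2s_2\geq5M/2$ in (2) and $4s_4\geq16M/2$ in (3). Hence these parts add up to at most $2n/M$, and so to at most $N$. We choose $\nu'(1)$ to make the norm exactly $N$.

It remains to recover $\nu$ from $\nu'$. In (1), the only missing multiplicity is $\nu(s_0)$, and the norm $n$ determines it.

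In (2), reduction modulo $s_0=a$ gives
\[\nu(s_2)M\equiv n-\sum_{i\geq3}\nu(s_i)s_i\pmod a.\]
Since $a\nmid M$, two consecutive values of $\nu(s_2)$ cannot both satisfy this congruence. So $\floor{\nu(s_2)/2}$ determines $\nu(s_2)$, and then $n$ determines $\nu(s_0)$.

In (3), the parts $s_0$ and $s_1$ do not occur. Reduction modulo $s_2$ determines $\nu(s_4)$ modulo
\[\frac{s_2}{\gcd(s_2,s_4)}=\frac{M+b}{\gcd(M,b)},\]
which is at least $4$ because $M>2b$. So $\floor{\nu(s_4)/4}$ determines $\nu(s_4)$, and then $n$ determines $\nu(s_2)$.

If $a=M/2$ in (3), the allowed parts are $iM/2$ with odd $i\geq3$. Delete the parts $3M/2$, replace every other part $iM/2$ by $i$, and add ones until the norm is $N$. This is again an injection.
\end{proof}

For example, take $d=4$, $a=2$ and $n=27$, so that $N=7$ and $(s_2,\dots,s_6)=(9,12,16,19,23)$. With exponents denoting multiplicities, the second injection acts as follows.
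\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cc|cc|}\hline
partition&image&partition&image\\\hline
\partition{2^9,9}&\partition{1^7}&\partition{9^3}&\partition{1^2,\overline5}\\
\partition{2^3,9,12}&\partition{1^4,3}&\partition{2^4,19}&\partition{1^2,5}\\
\partition{2,9,16}&\partition{1^3,4}&\partition{2^2,23}&\partition{1,6}\\\hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{MainThm}}\label{sec:proof}

Let $p_k(m)$ be the number of partitions of $m$ into at most $k$ parts. It is nondecreasing in $m$ and in $k$. For $m\geq0$ we have $p_1(m)=1$ and $p_2(m)=\floor{m/2}+1$, and $p_3(m)$ is the integer nearest to $(m+3)^2/12$. The left side of \eqref{ERR} gives
\begin{equation}\label{qsum}
q_d^{(a)}(n)=\sum_{k\geq1}p_k(m_k),\qquad m_k=n-(M-3)\binom k2-ak.
\end{equation}
In particular,
\begin{equation}\label{qsmall}
q_d^{(a)}(n)\ \begin{cases}
=1&\text{if }a\leq n<M+2a-3,\\
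=2&\text{if }n=M+2a-3\text{ or }n=M+2a-2,\\
\geq3&\text{if }n\geq M+2a-1.
\end{cases}
\end{equation}

We need to sharpen the classical bound $p_k(m)\geq\binom{m+k-1}{k-1}/k!$. Put $\delta_j=\binom{j+1}2-2$, so that $\delta_2,\dots,\delta_7$ are $1,4,8,13,19,26$, and put
\[f_k(m)=\frac1{k!\,(k-1)!}\prod_{j=2}^k(m+\delta_j).\]

\begin{lemma}\label{pkLemma}
For all integers $k\geq1$ and $m\geq0$ we have $p_k(m)\geq f_k(m)$. If in addition $k\geq2$ and $m+1\geq\frac32(k-2)(k+3)$, then
\begin{equation}\label{pkpower}
p_k(m)\geq\frac1{k!\,(k-1)!}\left(m+\frac{(k-1)(k+5)}7\right)^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $m$. The case $k=1$ is trivial. Let $k\geq2$ and $w=m+\delta_k$, so that $f_k(m)=f_{k-1}(m)\,w/(k(k-1))$. If $w\leq k(k-1)$, then $f_k(m)\leq f_{k-1}(m)\leq p_{k-1}(m)\leq p_k(m)$.

Otherwise $m>(k^2-3k+4)/2\geq k-1$, so $m\geq k$. Since $\delta_j-\delta_{j-1}=j$, we have $m+\delta_j\geq w-(k-j)k>k$ for $2\leq j\leq k$. Therefore
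\[\frac{f_k(m-k)}{f_k(m)}=\prod_{j=2}^k\left(1-\frac k{m+\delta_j}\right)\geq\prod_{i=0}^{k-2}\frac{w-(i+1)k}{w-ik}=1-\frac{k(k-1)}w.\]
This says that $f_k(m)\leq f_k(m-k)+f_{k-1}(m)$. As $p_k(m)=p_k(m-k)+p_{k-1}(m)$, the induction is complete.

Under the extra hypothesis, each $x_j=(\delta_j-1)/(m+1)$ with $2\leq j\leq k$ lies in $[0,1/3]$. Hence $\log(1+x_j)\geq2x_j/(2+x_j)\geq6x_j/7$. The average of $\delta_j-1$ over these $j$ is $(k-2)(k+6)/6$. So the geometric mean of the numbers $m+\delta_j=(m+1)(1+x_j)$ is at least
\[(m+1)\exp\left(\frac{(k-2)(k+6)}{7(m+1)}\right)\geq m+\frac{(k-1)(k+5)}7.\qedhere\]
\end{proof}

We also use two published facts about $p$. The first, from \cite{BPRZ}, is
\begin{equation}\label{pupper}
p(N)<\frac{e^{C\sqrt N}}{4\sqrt3\,N}\quad(N\geq1),\qquad C=\pi\sqrt{2/3}.
\end{equation}
The second, from \cite{Ni} and \cite{DP}, is $p(j)^2\geq p(j-1)p(j+1)$ for $j\geq26$. Equivalently, $p(j-1)/p(j)$ is nondecreasing for $j\geq26$.

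\begin{lemma}\label{ULemma}
If $N\geq63$, then $U_2(N)\leq0.58\,p(N)$ and $U_3(N)\leq0.15\,p(N)$.
\end{lemma}

\begin{proof}
Put $u(j)=p(j)-p(j-2)$ and $v(j)=u(j)-u(j-4)$. These count partitions with no part $2$, and with no part $2$ or $4$, so both are nondecreasing. Put $x^2=p(N-2)/p(N)$ with $x>0$. From $p(59)=831820$, $p(61)=1121505$, $p(63)=1505499$ and log-concavity we get
\[x>0.863,\qquad\frac{p(N-4)}{p(N)}>0.5525,\qquad\frac{p(N-3)}{p(N-2)}\leq x,\qquad\frac{p(N-6)}{p(N-4)}\leq x^2.\]
For $j\geq1$ we have $2u(N-5j)\leq u(N-4j+1)+u(N-4j-1)$. Hence
\[U_2(N)=\sum_{j\geq0}u(N-5j)\leq u(N)+\tfrac12p(N-3)\leq\left(1-x^2+\tfrac12x^3\right)p(N).\]
The last factor in parentheses decreases on $[0,1]$ and is less than $0.58$ at $x=0.863$. Similarly,
\[U_3(N)=\sum_{j\geq0}v(N-16j)\leq v(N)+\tfrac14\sum_{i\geq1}v(N-4i)=u(N)-\tfrac34u(N-4).\]
Here $u(N)=(1-x^2)p(N)$ and $u(N-4)\geq(1-x^2)p(N-4)$. So $U_3(N)/p(N)\leq0.2553\,(1-\frac34\cdot0.5525)<0.15$.
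\end{proof}

If $N\geq63$, then $\sqrt N>7.9$, so we can choose an integer $k$ with
\begin{equation}\label{kchoice}
k\geq7,\qquad1.2k-0.5\leq\sqrt N\leq1.2k+0.7.
\end{equation}
The next lemma shows that this single term of \eqref{qsum} is already large enough. The last row of Table \ref{ConstTable} is needed only in section \ref{sec:gen}.

\begin{table}[ht]
\caption{Constants for Lemma \ref{LargeLemma}.}\label{ConstTable}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|c|cc|cc|c|}\hline
&$\alpha$&$\beta$&$\gamma$&$\varepsilon$&$\lambda_-$&$\lambda_+$&$\rho_-$&$\rho_+$&$\Psi$\\\hline
I&$4$&$33/14$&$-17/42$&$0.146$&$-1.292$&$2.093$&$2.41$&$2.64$&$0.06$\\
II&$7/2$&$13/7$&$3/7$&$0.079$&$-1.455$&$1.712$&$2.22$&$2.41$&$-0.53$\\
III&$7/2$&$13/7$&$24/7$&$0.079$&$-2.397$&$0.770$&$2.22$&$2.41$&$-1.83$\\
IV&$17/2$&$48/7$&$-25/7$&$0.605$&$-1.232$&$3.316$&$4.10$&$4.75$&$2.80$\\\hline
\end{tabular}
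\end{table}

\begin{lemma}\label{LargeLemma}
Let $N$ and $k$ satisfy \eqref{kchoice}, and fix a row of Table \ref{ConstTable}. If $m$ is an integer with
\[m+\frac{(k-1)(k+5)}7\geq\alpha N-\beta k^2-\gamma k-\frac57,\]
then $p_k(m)\geq e^{\Psi+\varepsilon(k-7)}p(N)$.
\end{lemma}

\begin{proof}
Since $N\geq k^2$, in every row the hypothesis implies
\[m\geq\tfrac72N-2k^2-4k\geq3.04k^2-8.2k.\]
For $k\geq7$ this exceeds $\frac32(k-2)(k+3)$, so \eqref{pkpower} applies. Put
\[Y(s)=\alpha s^2-\beta k^2-\gamma k-\tfrac57,\qquad
\Phi(s)=\log\frac{Y(s)^{k-1}}{k!\,(k-1)!}-Cs+\log(4\sqrt3\,s^2).\]
By \eqref{pkpower} and \eqref{pupper}, it suffices to show that $\Phi(s)\geq\Psi+\varepsilon(k-7)$ on the interval $1.2k-0.5\leq s\leq1.2k+0.7$. On this interval $Y$ is positive, and $\Phi$ is concave because $\beta k^2+\gamma k+\frac57>0$. So we need only consider the endpoints $s=1.2k+\eta_\pm$, where $\eta_-=-0.5$ and $\eta_+=0.7$.

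Put $\mu=1.44\alpha-\beta$, $\sigma_-=1.2$ and $\sigma_+=1.3$. The entries of the table are rounded so that
\[\varepsilon\leq\log\mu+2-1.2C,\qquad
\lambda_\pm\leq\frac{2.4\alpha\eta_\pm-\gamma}\mu,\qquad
\rho_\pm\geq\alpha-\frac{\beta+\min(\gamma,0)/7}{\sigma_\pm^2}.\]
Since $\alpha\eta_\pm^2>\frac57$ and $s\leq\sigma_\pm k$, at the endpoints we have
\[Y(s)\geq\mu k^2(1+\lambda_\pm/k),\qquad Y(s)\leq\rho_\pm s^2.\]
Stirling's formula gives $k!\,(k-1)!<2\pi k^{2k}e^{-2k+1/(6k)}$. Consequently
\begin{align*}
\Phi(s)&\geq\log\frac{2\sqrt3}\pi-\frac1{6k}-\log\frac{Y(s)}{s^2}+k\log\frac{Y(s)}{k^2}+2k-Cs\\
&\geq0.0739-\log\rho_\pm+\varepsilon k+k\log(1+\lambda_\pm/k)-C\eta_\pm.
\end{align*}
The term $k\log(1+\lambda_\pm/k)$ increases with $k$. So the last line is at least $\varepsilon(k-7)$ plus its value at $k=7$. For the two signs these values are, to three decimals,
\[(0.071,\,0.161),\quad(-0.519,\,-0.517),\quad(-1.822,\,-1.318),\quad(2.825,\,3.670)\]
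in rows I--IV. Each exceeds the corresponding $\Psi$.
\end{proof}

We now prove the theorem. For $d\geq4$, that is $M\geq7$, we use three ranges of parameters, one for each part of Lemma \ref{InjLemma}. In each range $M\geq M_0$ and $a\leq\theta M-\tau$, with the values below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|ccc|c|}\hline
Range&conditions&$M_0$&$\theta$&$\tau$&$m_k^*(N)$\\\hline
I&$a\leq M/3$&$8$&$1/3$&$0$&$4N-\frac52k^2-\frac16k$\\
II&$M/4\leq a<M/2$, \ $a\nmid M$&$7$&$1/2$&$1/2$&$\frac72N-2k^2-k$\\
III&$a\leq M-1$&$7$&$1$&$1$&$\frac72N-2k^2-4k$\\\hline
\end{tabular}
\end{center}
For $M\geq7$, Range III covers statement (i). Ranges I and II cover statement (ii) except for $(a,M)=(1,7)$, which follows from Theorem \ref{AlderThm}.

Since $n\geq MN/2$, we have
\begin{equation}\label{mk}
m_k\geq\frac M2\bigl(N-k(k-1)-2\theta k\bigr)+3\binom k2+\tau k.
\end{equation}
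Call $k$ \emph{admissible} for $N$ if $N\geq k(k-1)+2\theta k$. For admissible $k$ the right side of \eqref{mk} is nondecreasing in $M$. Its value at $M=M_0$ is the quantity $m_k^*(N)$ in the table, and so
\begin{equation}\label{mkstar}
m_k\geq m_k^*(N)\geq0\qquad\text{for admissible }k.
\end{equation}
There are four cases.

\emph{Case 1: $M\geq7$ and $N\geq63$.}
Choose $k$ as in \eqref{kchoice}. Then $N\geq(1.2k-0.5)^2\geq k^2+k$, so $k$ is admissible. By \eqref{mkstar}, $m=m_k$ satisfies the hypothesis of Lemma \ref{LargeLemma} in the row named after the range. Thus $q_d^{(a)}(n)/p(N)$ is at least $1$, $e^{-0.53}>0.58$ and $e^{-1.83}>0.15$ in Ranges I, II and III, respectively. Lemmas \ref{InjLemma} and \ref{ULemma} give the required inequalities.

\emph{Case 2: $M\geq7$ and $N\leq62$, with $N\geq4$ in Ranges I and II and $N\geq7$ in Range III.}
Let $g_2=p_2$, $g_3=p_3$, and $g_k=\floor{f_k}$ for $k\geq4$. In each range put
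\begin{equation}\label{Ldef}
L(N')=1+\sum_kg_k\bigl(\lceil m_k^*(N')\rceil\bigr),
\end{equation}
summed over the $k\geq2$ that are admissible for $N'$. By \eqref{qsum}, \eqref{mkstar} and Lemma \ref{pkLemma}, $q_d^{(a)}(n)\geq L(N')$ whenever $N\geq N'$. Hence the single inequality $L(N')\geq U_j(N'')$ disposes of all $N$ with $N'\leq N\leq N''$.

Table \ref{MidTable} lists such intervals, with $L$ evaluated at the left end and $U_j$ at the right end. For instance, in Range I with $N'=25$ the arguments for $k=2,3,4,5$ are $90,77,60,37$. So $L(25)=1+46+533+1843+1217=3640$, while $U_1(27)=3010$.

\begin{table}[ht]
\caption{The comparisons in Case 2.}\label{MidTable}
\small
\begin{tabular}{|crr|crr|crr|}\hline
\multicolumn{3}{|c|}{Range I}&\multicolumn{3}{c|}{Range II}&\multicolumn{3}{c|}{Range III}\\
$N$&$L$&$U_1$&$N$&$L$&$U_2$&$N$&$L$&$U_3$\\\hline
4&5&5&4&4&3&7&6&6\\
5&7&7&5&6&5&8&8&8\\
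8&25&22&6&7&7&12--13&34&30\\
9&36&30&7&9&9&14--15&58&49\\
10&50&42&9--10&29&25&16--17&92&77\\
11&67&56&11--12&53&44&18--19&133&120\\
12&86&77&13--14&85&76&20--23&307&276\\
13&108&101&15&125&100&24--28&759&733\\
15--16&258&231&16--18&243&212&29--33&1887&1823\\
17--18&455&385&19--21&533&431&34--40&6971&5995\\
19--20&748&627&22--24&968&842&41--48&22702&21239\\
21--22&1160&1002&25--29&2508&2397&49--59&115089&106058\\
23--24&1711&1575&30--34&6906&6358&60--62&726541&160902\\
25--27&3640&3010&35--39&16879&15906&&&\\
28--31&7091&6842&40--46&54813&53017&&&\\
32--35&15494&14883&47--53&175432&163677&&&\\
36--40&40742&37338&54--62&658967&636477&&&\\
41--45&104946&89134&&&&&&\\
46--51&243053&239943&&&&&&\\
52--56&808299&526823&&&&&&\\
57--62&1806842&1300156&&&&&&\\\hline
\end{tabular}
\end{table}

Seven values of $N$ are missing from Table \ref{MidTable}. For these we use
\begin{equation}\label{m23}
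q_d^{(a)}(n)\geq1+p_2(m_2)+p_3(m_3),
\end{equation}
where $m_2\geq MN/2-M+3-2a$ and $m_3\geq MN/2-3M+9-3a$. The results are in Table \ref{GapTable}, where a dash means that the term is dropped. (For $N=14$ in Range I, note that $a\leq2$ if $M=8$.)

\begin{table}[ht]
\caption{The remaining values of $N$ in Case 2.}\label{GapTable}
\small
\begin{tabular}{|cc|l|cc|cc|}\hline
Range&$N$&subcase&$m_2\geq$&$m_3\geq$&$q_d^{(a)}(n)\geq$&$U_j(N)$\\\hline
I&6&$M-a\geq8$&19&--&11&11\\
&&$a\leq2$&15&3&12&11\\
&&$(a,M)=(3,10)$&17&0&11&11\\
I&7&$M\geq13$&27&--&15&15\\
&&$M=12$&25&3&17&15\\
&&$M\leq11$&18&4&15&15\\
I&14&all&46&35&145&135\\\hline
II&8&$M\geq9$&22&--&13&13\\
&&$M\leq8$&18&7&19&13\\\hline
III&9&$M\geq9$&19&--&11&11\\
&&$M\leq8$&16&0&11&11\\
III&10&$M\geq10$&25&--&14&14\\
&&$M\leq9$&19&3&14&14\\
III&11&$M\geq11$&33&--&18&18\\
&&$M\leq10$&23&7&21&18\\\hline
\end{tabular}
\end{table}

This leaves only $N=6$ with $(a,M)=(3,9)$. There $m_2\geq15$ and $m_3\geq0$, so $q_6^{(3)}(n)\geq10$. On the other hand $n\leq31$, and only nine partitions into the parts $12,15,21,24,30$ have norm at most $31$. Hence $Q_6^{(3,-)}(n)\leq9$.

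\emph{Case 3: $M\geq7$ and $N$ is below the bounds of Case 2.}
If a partition of $n$ is counted by the right side of (i) or (ii), then $n\geq a$ and so $q_d^{(a)}(n)\geq1$. We may therefore assume that the right side is at least $2$.

\emph{Subcase 3a: statement (i), with $n<7M/2$.}
If $a=M/2$, the only partitions are $\partition{3a}$, $\partition{5a}$ and $\partition{3a,3a}$, and their norms differ. Otherwise every nonempty partition into $s_2,s_3,\dots$ of norm less than $7M/2$ occurs in one of the two lists
\[\partition{s_2},\ \partition{s_3},\ \partition{s_4},\ \partition{s_2^2},\ \partition{s_2,s_3},\ \partition{s_6},\ \partition{s_2,s_4},\ \partition{s_2^3}\qquad\text{and}\qquad\partition{s_5},\ \partition{s_3^2}.\]
The norm increases strictly along each list. So $Q_d^{(a,-,-)}(n)\leq2$, and equality forces $n\geq s_5=3M-b$. Since $a\leq M-b$, this gives $n\geq M+2a$, and \eqref{qsmall} applies.

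\emph{Subcase 3b: statement (ii), with $n<2M$.}
The only possible partitions have the forms $\partition{a^i}$, $\partition{a^i,M+a}$ and $\partition{2M-a}$. If all three forms occur, then $a\mid M$ and $n=2M-a$. Then $M\geq3a$, so $n\geq M+2a$ and $q_d^{(a)}(n)\geq3$.

By \eqref{qsmall}, the inequality therefore fails exactly when two forms occur and $n<M+2a-3$. For such $n$ the second form requires $i=0$. So failure means that $a\mid n$, that $n\in\{M+a,\,2M-a\}$, and that $n<M+2a-3$. For $n=M+a$ these conditions say that $a\mid M$ and $a\geq4$. For $n=2M-a$ they say that $a\mid2M$ and $M+3<3a$. Then $4<2M/a<6$, so they are equivalent to $2M=5a$ and $a\geq8$. These are the two exceptions in (ii).

Cases 1--3 prove (i) and (ii) for $d\geq4$. They also prove (iii) for $d\geq4$, since then $3<M/2$.

\emph{Case 4: $d\leq3$.}
No exception listed in (ii) has $d\leq3$. We show that $q_d^{(a)}(n)\geq Q_d^{(a,-)}(n)$ for $1\leq a\leq d+2$, except that for $(d,a)=(3,4)$ we prove only (i). This gives (i)--(iii).

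Schur's theorem \cite{AnBook} states that $Q_3^{(1)}(n)$ counts the partitions of $n$ with gaps at least $3$ in which no two consecutive multiples of $3$ occur. Together with \eqref{ERR}, it settles $a=1$ and $(d,a)=(2,2)$. For the other pairs write $r_a=q_d^{(a)}$. According to whether $a$ is a part,
\begin{equation}\label{rec}
r_a(n)=r_{a+1}(n)+r_{a+d}(n-a).
\end{equation}

\emph{Subcase 4a: $(d,a)=(1,2)$ or $(3,3)$.}
Here $a=M/2\geq d$. By Euler's theorem, partitions into odd multiples of $a$ are equinumerous with partitions into distinct multiples of $a$. The latter are counted by $r_a$.

\emph{Subcase 4b: $a=d+2$.}
Let $\mathcal S(n)$ be the set of partitions of $n$ with gaps at least $d$, subject to Schur's extra condition if $d=3$. Then $|\mathcal S(n)|=Q_d^{(1)}(n)$. If a member of $\mathcal S(n)$ has smallest part at most $d+1$, lower that part by $1$, deleting it if it becomes $0$. The result lies in $\mathcal S(n-1)$. A part was deleted exactly when the result has no part at most $d$, so the map is injective. Hence
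\[r_{d+2}(n)\geq Q_d^{(1)}(n)-Q_d^{(1)}(n-1)=Q_d^{(d+2,-)}(n).\]

\emph{Subcase 4c: $(d,a)=(2,3)$.}
By \eqref{rec} and the second Rogers--Ramanujan identity,
\[r_3(n)\geq r_2(n)-r_2(n-2)=Q_2^{(2)}(n)-Q_2^{(2)}(n-2)=Q_2^{(3,-)}(n).\]

\emph{Subcase 4d: $(d,a)=(3,2)$.}
The allowed parts are $2,8,10,14,16,\dots$, so we may assume that $n$ is even. For $n=2,4,6,8,10$ both sides equal $1,1,1,2,3$. Let $n\geq12$. The substitutions
\[2\mapsto\partition{1^2},\quad8\mapsto\partition{1,7},\quad10\mapsto\partition{5^2},\quad s\mapsto\partition{1^3,s-3}\quad(s\geq14)\]
define a norm-preserving injection into the partitions counted by $Q_3^{(1)}(n)$. Every image has an even number of fives. It has $\omega=2\nu(2)+\nu(8)+3\ell$ ones, where $\ell$ is the number of original parts $s\geq14$. If $\omega\geq5$, trading five ones for a $5$ gives a second image, with an odd number of fives. Hence
\[r_1(n)\geq Q_3^{(1)}(n)\geq2Q_3^{(2,-)}(n)-F,\]
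where $F$ counts the partitions with $\omega\leq4$.

If $\omega\leq4$ and $\ell=0$, there are nine choices of $(\nu(2),\nu(8))$. For these, $2\nu(2)+8\nu(8)$ takes each residue modulo $10$ at most twice, so at most two partitions of $n$ arise. If $\omega\leq4$ and $\ell=1$, then $\nu(2)=0$ and $\nu(8)\leq1$. The partition is then determined by $8\nu(8)+10\nu(10)$, which is at most $n-14$ and lies in $\{0,8,10,18,20,\dots\}$. So $F\leq2$ for $n=12$, and $F\leq3+(n-14)/5$ for $n\geq14$.

By \eqref{rec}, $2r_2(n)=r_1(n)+D$ with $D=r_2(n)-r_4(n-1)$. Subtracting term by term in \eqref{qsum} gives
\[D\geq\bigl(p_2(n-7)-p_2(n-12)\bigr)+\bigl(p_3(n-15)-p_3(n-22)\bigr)\geq2+p_2(n-15).\]
Since $p_2(n-15)=(n-14)/2$ for even $n\geq14$, we always have $D\geq F-1$. Thus $2r_2(n)\geq2Q_3^{(2,-)}(n)-1$, and the claim follows because these counts are integers.

\emph{Subcase 4e: $(d,a)=(3,4)$.}
Put $P=Q_3^{(4,-,-)}(n)$, which counts partitions of $n$ into the parts $8,10,14,16,\dots$. We may assume that $n\geq8$ is even. Then $Q_3^{(2,-)}(n)$ counts the partitions into the same parts with norm at most $n$. We give three injections into this larger set.

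The first is the identity. The second deletes one largest part, which lowers the norm by at least $8$. The third is defined unless all parts equal $8$. It takes one copy of the smallest part $s>8$ and replaces it by $8$ if $s=10$, by $s-4$ if $s\equiv2\pmod6$, and by $s-6$ otherwise. The norm drops by $2$, $4$ or $6$, which shows which rule was used. Under the last two rules the new part is the smallest part above $8$, so the third map is injective.

The three images are disjoint, and so $Q_3^{(2,-)}(n)\geq3P-1$. Now $r_4$ is nondecreasing on the positive integers. By \eqref{rec} and Subcase 4d,
\[3r_4(n)\geq r_4(n)+r_5(n-2)+r_6(n-3)=r_2(n)\geq3P-1.\]
Hence $r_4(n)\geq P$. This completes the proof of Theorem \ref{MainThm}.\qed

\section{A Further Generalization}\label{sec:gen}

When $d$ is somewhat larger, the same method allows both of the excluded parts.

\begin{theorem}\label{GenThm}
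Let $a,n\geq1$ and $d\geq\max(14,4a-2)$. Then $q_d^{(a)}(n)<Q_d^{(a)}(n)$ if and only if one of the following holds:
\begin{enumerate}
\item $a\geq2$, $a\mid d+3$ and $n\in\{d+3-a,\ d+3,\ d+3+a\}$;
\item $a\geq4$, $a\nmid d+3$ and $n=d+3+a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis says that $M\geq17$ and $a\leq(M-1)/4$. Call this Range IV. It has $M_0=17$ and $\theta=\tau=1/4$, and \eqref{mkstar} holds with $m_k^*(N)=\frac{17}2N-7k^2+3k$.

We extend the first injection of Lemma \ref{InjLemma} to the part $s_1=M-a$, splitting its multiplicity by parity as in \cite{BG} and \cite{CKK}. This time the remainder is stored: $\nu'(\overline3)$ and $\nu'(\overline1)$ are the quotient and remainder of $\nu(s_1)$ on division by $2$. Since $s_1\geq3M/4$, the parts produced still add up to at most $N$. Hence
\[Q_d^{(a)}(n)\leq U_4(N),\qquad\text{where}\quad\sum_{N\geq0}U_4(N)q^N=\frac{1+q}{(1-q^3)(q;q)_\infty}.\]

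\emph{Case 1: $N\geq63$.}
The sum $\sum_{j<N}p(j)$ counts the pairs consisting of a partition of $N$ and a part size occurring in it. A partition of $N$ has fewer than $\sqrt{2N}$ part sizes. So, with $k$ as in \eqref{kchoice},
\[U_4(N)\leq\sum_{j\leq N}p(j)\leq(1+\sqrt{2N})\,p(N)\leq2k\,p(N).\]
Row IV of Lemma \ref{LargeLemma} gives $q_d^{(a)}(n)\geq e^{2.8+0.605(k-7)}p(N)\geq2k\,p(N)$.

\emph{Case 2: $9\leq N\leq62$.}
Define $L$ by \eqref{Ldef}. The following table is read in the same way as Table \ref{MidTable}.
\begin{center}
\small
\begin{tabular}{|crr|crr|}\hline
$N$&$L$&$U_4$&$N$&$L$&$U_4$\\\hline
9&85&76&18--20&2237&2031\\
10&129&108&21--24&5456&5451\\
11&192&150&25--29&17793&16965\\
12&259&209&30--35&68371&59349\\
13&346&286&36--43&297368&273094\\
14--15&521&520&44--53&1824806&1546941\\
16--17&1113&914&54--62&14440882&6493741\\\hline
\end{tabular}
\end{center}

\emph{Case 3: $3M/2\leq n<9M/2$.}
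Here we use a finer scale. Put $K=\floor{4n/M}$, so that $6\leq K\leq17$. Delete the parts $a$, and send $jM+a\mapsto4j$ and $jM-a\mapsto4j-1$ for $j\geq1$. This shows that $Q_d^{(a)}(n)\leq W(K)$, the number of partitions of norm at most $K$ into parts $\equiv0,3\pmod4$. For $K=6,\dots,17$ the values of $W(K)$ are
\[4,\ 6,\ 8,\ 9,\ 11,\ 15,\ 19,\ 21,\ 26,\ 34,\ 41,\ 46.\]
If $a\nmid M$, two partitions that differ by one part $4$ cannot both be images, because $a\nmid M+a$. Apply this to the pairs $\partition{3^i}$, $\partition{3^i,4}$ with $i=0,1,2$. We get $Q_d^{(a)}(n)\leq W(K)-3$ when $a\nmid M$ and $K\geq10$.

We now use \eqref{m23} with
\begin{align*}
m_2&\geq KM/4-M+3-2a\geq(K-6)M/4+7/2,\\
m_3&\geq KM/4-3M+9-3a\geq(K-15)M/4+39/4.
\end{align*}
For $K=6,\dots,10$ we find $m_2\geq4,8,12,17,21$. So $q_d^{(a)}(n)\geq4,6,8,10,12$, which is enough. The other values of $K$ are treated in the next table. In it we use that $a\leq4$ when $M\leq19$, and that $a\mid M$ then forces $a=1$ or $M=18$ and $a\leq3$.
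\begin{center}
\small
\begin{tabular}{|c|l|cc|cc|}\hline
$K$&subcase&$m_2\geq$&$m_3\geq$&$q_d^{(a)}(n)\geq$&$Q_d^{(a)}(n)\leq$\\\hline
11&$M\geq18$ or $a=1$&26&--&15&15\\
&$M=17$, $a\geq2$&25&--&14&12\\
12&$M\geq20$&34&--&19&19\\
&$M\leq19$, $a\mid M$&33&0&19&19\\
&$M\leq19$, $a\nmid M$&29&--&16&16\\
13&$M\geq20$&39&--&21&21\\
&$M\leq19$&34&2&21&21\\
14&$M\geq23$&50&--&27&26\\
&$M\leq22$&38&5&26&26\\
15&all&42&10&37&34\\
16, 17&all&46&14&49&46\\\hline
\end{tabular}
\end{center}

\emph{Case 4: $n<3M/2$.}
The only possible partitions have the forms $\partition{a^i}$, $\partition{a^i,M-a}$ and $\partition{a^i,M+a}$. So $Q_d^{(a)}(n)\leq3$. By \eqref{qsmall}, failure requires $n\leq M+2a-2$ and $Q_d^{(a)}(n)\geq2$.

If $a\nmid M$, these conditions hold only for $n=M+a$, where $Q_d^{(a)}(n)=2$. There $q_d^{(a)}(n)=1$ exactly when $a\geq4$. If $a\mid M$ and $a\geq2$, they hold for $n=M-a$, $M$ and $M+a$. There $Q_d^{(a)}(n)$ equals $2,2,3$, while $q_d^{(a)}(n)$ equals $1$, $1$ and at most $2$. If $a=1$, they hold for $n=M-1$ and $n=M$, where both sides equal $2$.
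\end{proof}

For $a=1$, Theorem \ref{GenThm} is Alder's inequality for $d\geq14$. That case is known, but the proof above does not rely on the computations of \cite{AJL}.

\section{Concluding Remarks}\label{sec:end}

Theorem \ref{AlderThm} was used only once, for $(d,a)=(4,1)$ in Theorem \ref{MainThm}(ii). In particular, the proof of Conjecture \ref{Conj} is independent of it. Every entry in our tables can be recomputed by hand from the displayed formulas and the values $p(0),\dots,p(63)$.

Two questions are not settled here. First, the list of exceptions in Theorem \ref{MainThm}(ii) does not carry over to $a>(d+3)/2$. For example, $q_3^{(4)}(8)=1$ and $Q_3^{(4,-)}(8)=2$. We have not determined all exceptions in that range.

Second, Cho, Kang and Kim \cite{CKK} also conjectured that the inequality of Theorem \ref{GenThm}, with the same exceptions, holds for $a=2$ when $d$ is even or $d\geq9$, and for $a=3$ when $d\geq4$ and $d\neq6,9$. Theorem \ref{GenThm} reduces these two statements to $d\leq13$. The smallest of the remaining cases appear to need sharper bounds than Lemma \ref{InjLemma} provides.

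\begin{thebibliography}{99}

\bibitem{Al} H. L. Alder, \emph{Research problem no.~4}, Bull. Amer. Math. Soc. \textbf{62} (1956), 76.

\bibitem{AJL} C. Alfes, M. Jameson and R. J. Lemke Oliver, \emph{Proof of the Alder--Andrews conjecture}, Proc. Amer. Math. Soc. \textbf{139} (2011), 63--78.

\bibitem{An} G. E. Andrews, \emph{On a partition problem of H. L. Alder}, Pacific J. Math. \textbf{36} (1971), 279--284.

\bibitem{AnBook} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{ADMS} L. Armstrong, B. Ducasse, T. Meyer and H. Swisher, \emph{Generalized Alder-type partition inequalities}, Electron. J. Combin. \textbf{30} (2023), no.~2, Paper 2.36.

\bibitem{BPRZ} K. Banerjee, P. Paule, C.-S. Radu and W. H. Zeng, \emph{New inequalities for $p(n)$ and $\log p(n)$}, Ramanujan J. \textbf{61} (2023), 1295--1338.

\bibitem{BG} A. Berkovich and K. Grizzell, \emph{Races among products}, J. Combin. Theory Ser. A \textbf{119} (2012), 1789--1797.

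\bibitem{CKK} H. Cho, S.-Y. Kang and B. Kim, \emph{Alder-type partition inequality at the general level}, arXiv:2307.14048.

\bibitem{DP} S. DeSalvo and I. Pak, \emph{Log-concavity of the partition function}, Ramanujan J. \textbf{38} (2015), 61--73.

\bibitem{DKST} A. L. Duncan, S. Khunger, H. Swisher and R. Tamura, \emph{Generalizations of Alder's conjecture via a conjecture of Kang and Park}, Res. Number Theory \textbf{7} (2021); arXiv:2010.08646.

\bibitem{IT} R. Inagaki and R. Tamura, \emph{On generalizations of a conjecture of Kang and Park}, arXiv:2206.04842.

\bibitem{KP} S.-Y. Kang and E. Y. Park, \emph{An analogue of Alder--Andrews conjecture generalizing the 2nd Rogers--Ramanujan identity}, Discrete Math. \textbf{343} (2020).

\bibitem{Ni} J.-L. Nicolas, \emph{Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$}, Ann. Inst. Fourier \textbf{28} (1978), no.~4, 1--16.

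\bibitem{SS} L. Sturman and H. Swisher, \emph{Toward resolving Kang and Park's generalization of the Alder--Andrews theorem}, arXiv:2407.18350.

\bibitem{Y} A. J. Yee, \emph{Alder's conjecture}, J. Reine Angew. Math. \textbf{616} (2008), 67--88.

\end{thebibliography}

\end{document}
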